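\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sharp stability and blow-up in a local alignment model]{Sharp stability of constant equilibria and finite time blow-up in a local alignment model of self-propelled particles}
\author{Claude}
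\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatially local kinetic Vicsek equation in dimension $d\ge2$. Bouin and Frouvelle proved that its constant states of density $\rho<d$ are stable in $H^s_xL^2_v$ for $s>\frac d2-\frac14$ ($s>\frac78$ in the plane), with some algebraic decay for localized perturbations. We prove stability for every $s>\frac{d-1}2$, assuming only that the perturbation is small in the uniformly local sense, and we obtain the decay rates and the asymptotic profile of the heat equation. The exponent $\frac{d-1}2$ is sharp: norm inflation occurs for $0<s<\frac{d-1}2$. When $d\ge3$ we also reach the critical density $\rho=d$, for integrable perturbations. Finally, we show that smallness cannot be dispensed with: every nonnegative constant state has smooth, compactly supported perturbations, of arbitrarily small mass, which blow up in finite time.
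\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the kinetic alignment equation
\begin{equation}\label{eq-f}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big(P_{v^\perp}\J[f]\,f\big)=\Delta_vf,\qquad \J[f]=\int_\S vf\dd v.
\end{equation}
Here $f(t,x,v)$ is a density of particles with position $x\in\R^d$, $d\ge2$, and velocity $v$ in the unit sphere~$\S$. The sphere carries its uniform probability measure, and $P_{v^\perp}$ is the orthogonal projection onto $v^\perp$. Each particle turns towards the local flux $\J[f]$ while its direction diffuses. When $\J[f]$ is convolved in space with an observation kernel, the equation is the mean-field limit~\cite{BCC} of a continuous-time Vicsek model~\cite{Vicsek}. Equation~\eqref{eq-f} corresponds to a kernel of zero range, as in~\cite{DFL}.

Space-homogeneous solutions were described by Frouvelle and Liu~\cite{FL}. Those of mass $\rho\le d$ converge to the constant $\rho$. Those of mass $\rho>d$ and nonzero initial flux converge to a nonconstant von Mises distribution. When $f$ depends on $x$, bounded data give solutions for a short time~\cite{BM,BF}. To study the stability of a constant $\rho\ge0$ one writes $f=\rho+g$, so that
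\begin{equation}\label{eq-g}
\partial_tg=\op Lg+\op Q(g,g),\qquad
\op Lg=\Delta_vg-v\cdot\nabla_xg+\rho(d-1)\,v\cdot\J[g],\qquad
\op Q(h,g)=-\nabla_v\cdot\big(P_{v^\perp}\J[h]\,g\big).
\end{equation}

The best results we know for~\eqref{eq-g} are those of Bouin and Frouvelle~\cite[Theorems 1.2 and 1.3]{BF}. They work in $H^{s,0}=H^s(\R^d;L^2(\S))$, with $s>\frac d2-\frac14$ if $d\ge3$ and $s>\frac78$ if $d=2$. They prove local well-posedness, and global existence for small data when $\rho<d$. On a torus, perturbations with zero average decay exponentially. On $\R^d$, perturbations such that $|x|g^0\in L^2$ decay like $t^{-\epsilon}$, where $\epsilon>0$ depends on the constants of an energy estimate. Their method does not control the $L^1$ norm of $g$, and they leave open whether large solutions may explode.

We identify the Sobolev threshold and the decay rates, we remove the need for any decay of the data at infinity, and we show that explosion does occur.

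Fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$, and set $\chi_z=\chi(\cdot-z)$. Once $s$ is given, we use the amalgam spaces $E_p$, $1\le p\le\infty$, with norms
\[
\|g\|_{E_p}=\big\|\,z\mapsto\|\chi_zg\|_{H^{s,0}}\,\big\|_{L^p(\R^d)}.
\]
They increase with $p$. The space $E_2$ is $H^{s,0}$, and $E_\infty$ is its uniformly local version, which contains periodic functions. Solutions are understood in the sense of distributions. Our first result concerns the Cauchy problem.

\begin{theorem}\label{thm-lwp}
Let $s>\frac{d-1}2$, $\rho\ge0$ and $R>0$. There is $T>0$ such that, whenever $\|g^0\|_{E_\infty}\le R$, equation~\eqref{eq-g} has a unique solution $g\in L^\infty(0,T;E_\infty)$ with initial condition $g^0$. It satisfies $\J[g]\in L^2(0,T;L^\infty_{\rm loc})$. The map $g^0\mapsto g$ is analytic from the ball of radius $R$ of $H^{s,0}$ to $C([0,T];H^{s,0})$, and for such data $\J[g]\in L^2(0,T;L^\infty)$.
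\end{theorem}

The main result is the following. We write $\jb t=(1+|t|^2)^{1/2}$ and $\mathcal G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$.

\begin{theorem}\label{thm-main}
Let $s>\frac{d-1}2$ and $0\le\rho<d$. There are $\eta,C,c>0$, depending only on $d$, $\rho$ and $s$, such that the solution of~\eqref{eq-g} is global as soon as $\|g^0\|_{E_\infty}\le\eta$, and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $1\le p\le q\le\infty$ and $\kappa=\frac d2\big(\frac1p-\frac1q\big)$,
\[
\|g(t)\|_{E_q}\le C\jb t^{-\kappa}\|g^0\|_{E_p}\quad(t\ge0),\qquad
\|g(t)\|_{E_q}\le Ct^{-\kappa}\|g^0\|_{L^p(\R^d\times\S)}\quad(t\ge1).
\]
\item If $g^0\in L^1(\R^d\times\S)$ has integral $m$, then for $1\le q\le\infty$,
\[
\lim_{t\to\infty}t^{\frac d2(1-\frac1q)}\big\|g(t)-m\,\mathcal G_{D_\rho t}\big\|_{E_q}=0,\qquad D_\rho=\frac1{(d-1)(d-\rho)}.
\]
\item If $g^0$ has zero average and is periodic, with a cell of diameter at most $L$, where $L\ge1$, then
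\[
\|g(t)\|_{E_\infty}\le Ce^{-ct/L^2}\|g^0\|_{E_\infty}\quad(t\ge0).
\]
\end{enumerate}
\end{theorem}

In particular, integrable perturbations decay like $t^{-d/4}$ in $H^{s,0}$ and remain bounded in $L^1$, however large their $L^1$ norm is. Taking $\frac1p=\frac12+\frac{2\epsilon}d$ in~(i), and using $\|g^0\|_{L^p}\lesssim\|g^0\|_{L^2}^{1-2\epsilon}\||x|g^0\|_{L^2}^{2\epsilon}$, we recover the whole-space estimate of~\cite{BF} with every $\epsilon<\frac12$. In~(iii) the threshold $\eta$ does not depend on the torus. Small bounded perturbations, with no regularity at all, are covered by Remark~\ref{rem-bounded}.

The exponents $\kappa$ are optimal. For $p=1$ this follows from~(ii). A better rate from $E_p$ to $E_q$ would improve the one from $E_1$ to $E_q$, by restarting at time $t/2$. The condition $\rho<d$ is also needed for~(i). Indeed, if $\rho\ge d$, the homogeneous perturbation $g^0=\varepsilon(1+v_1)$ converges to a von Mises state whose flux is at least of order $\sqrt\varepsilon$, see~\cite{FL}. For integrable perturbations, however, we can reach the critical density.

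\begin{theorem}\label{thm-critical}
Let $\rho=d\ge3$ and $s>\frac{d-1}2$. If $\|g^0\|_{H^{s,0}}+\|g^0\|_{L^1}$ is small enough, the solution of~\eqref{eq-g} is global and
\[
\|g(t)\|_{H^{s,0}}\le C\jb t^{-d/4}\big(\|g^0\|_{H^{s,0}}+\|g^0\|_{L^1}\big).
\]
\end{theorem}

No such bound holds for $\rho>d$. It would pass to the linearized equation, which has exponentially growing modes. The next theorem shows that the Sobolev exponent cannot be lowered.

\begin{theorem}\label{thm-inflation}
Let $0<s<\frac{d-1}2$, $\rho\ge0$ and $\varepsilon>0$. There are a nonnegative $g^0\in C_c^\infty(\R^d\times\S)$ and a time $t\in(0,\varepsilon)$ such that~\eqref{eq-g} has a bounded solution on $[0,t]$ with
\[
\|g^0\|_{H^{s,0}}\le\varepsilon,\qquad\|g(t)\|_{H^{s,0}}\ge1/\varepsilon.
\]
\end{theorem}

Lastly, global existence fails without smallness, even at subcritical density.

\begin{theorem}\label{thm-blowup}
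There are a nonnegative $\Gamma\in C_c^\infty(\R^d\times\S)$ and $C>0$, depending only on $d$, with the following property. For every $\rho\ge0$ and every small enough $\ell>0$, the bounded solution of~\eqref{eq-f} with initial condition
\[
f^0(x,v)=\rho+\ell^{-1}\Gamma(x/\ell,v)
\]
has a finite maximal time of existence $T^*\le C\ell$, and $\int_0^{T^*}\|\J[f](t)\|_{L^\infty}\dd t=\infty$.
\end{theorem}

These perturbations tend to zero in $L^p$ for $p<d$ as $\ell\to0$. By finite speed of propagation they also produce blow-up on any flat torus. The solution given by Theorem~\ref{thm-lwp} does not survive past $T^*$ either, see Remark~\ref{rem-same}. We do not settle the endpoint $s=\frac{d-1}2$, nor the critical density in dimension $d=2$.

We now describe the proofs and their sources. Theorem~\ref{thm-lwp} rests on a local form of velocity averaging~\cite{GLPS}: few particles can stay long in a small moving ball. We turn this into a bilinear estimate by a $TT^*$ argument. The threshold $\frac{d-1}2$, half a derivative above the scaling exponent of the noiseless equation, is familiar from the cutoff Boltzmann equation. There, well-posedness above it is due to Chen, Denlinger and Pavlovi\'c~\cite{CDP}, and ill-posedness below it to Chen and Holmer~\cite{CH} and to Chen, Shen and Zhang~\cite{CSZ}. In our case the instability comes from the deflection of velocity oscillations by the flux.

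The linear analysis combines mode-by-mode hypocoercivity~\cite{DMS,BDMMS} with a low-frequency spectral expansion in the manner of Ellis and Pinsky~\cite{EP}. At large scales~\eqref{eq-g} behaves like a quasilinear heat equation. For data that do not decay, the nonlinearity is then critical and a direct iteration loses a logarithm. We avoid this loss with a large-scale Schauder estimate. Related difficulties for wave trains under bounded perturbations were treated by de Rijk~\cite{dR}.

The proof of Theorem~\ref{thm-blowup} uses planar solutions. For Cucker--Smale type alignment on the line, the velocity plus a primitive of the density is a first integral. This was exploited by Agueh and Carlier~\cite{AC} for the local noiseless equation, and by Ha, Kim, Park and Zhang~\cite{HKPZ} for particles. On the sphere this quantity is not conserved, and the noise immediately creates particles moving in every direction. The new ingredient is a Lyapunov functional that controls the defect of conservation. One of its terms is an interaction potential in the style of Bony~\cite{Bony}.

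Among related works, Merino-Aceituno, Schmeiser and Winter~\cite{MSW} prove stability on the torus for the local Vicsek--BGK equation, and Gu and He~\cite{GH} study the Vicsek equation with a smooth observation kernel. Cheng, Ha, Lee and Wang~\cite{CHLW} exhibit blow-up of mono-kinetic solutions for the local Cucker--Smale equation without noise. We know of no earlier blow-up result for~\eqref{eq-f}.

Section~\ref{sec-cauchy} treats the Cauchy problem and Section~\ref{sec-linear} the linearized equation. Theorems~\ref{thm-main} and~\ref{thm-critical} are proved in Section~\ref{sec-nonlinear}. Sections~\ref{sec-inflation} and~\ref{sec-blowup} contain the proofs of Theorems~\ref{thm-inflation} and~\ref{thm-blowup}, and can be read independently of the preceding ones.

\subsection{Notation and known facts}
We write $H^{\sigma,k}=H^\sigma(\R^d;H^k(\S))$, and $\Pi_j$ for the projection onto spherical harmonics of degree $j$. Thus $\Pi_0g=\int_\S g\dd v$ and $\Pi_1g=d\,v\cdot\J[g]$. Recall that $\nabla_v(v\cdot e)=P_{v^\perp}e$ and $\nabla_v\cdot P_{v^\perp}e=-(d-1)v\cdot e$ for $e\in\R^d$. Implicit constants never depend on the exponents $p,q$.

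The norm of $E_p$ is translation invariant, and changing the cutoff $\chi$ gives an equivalent norm. We fix $\tchi\in C_c^\infty(\R^d)$, with $0\le\tchi\le1$, equal to $1$ at all points within distance $2$ of the support of $\chi$. The following two facts are taken from the literature.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (\cite{BM}, \cite[Theorem 1.1 and Section 2]{BF}.) For nonnegative $f^0\in L^\infty$, equation~\eqref{eq-f} has a unique bounded weak solution on a maximal interval $[0,T^*)$. It is nonnegative. For $t<\frac{\sqrt d}{d-1}\|f^0\|_{L^\infty}^{-1}$ it exists and satisfies $\|f(t)\|_{L^\infty}^{-1}\ge\|f^0\|_{L^\infty}^{-1}-\frac{d-1}{\sqrt d}t$. For all $t<T^*$,
\[
\|f(t)\|_{L^\infty}\le\|f^0\|_{L^\infty}\exp\Big((d-1)\int_0^t\|\J[f]\|_{L^\infty}\Big).
\]
Two such solutions that agree initially on $B(z,R)\times\S$ agree at time $t$ on $B(z,R-t)\times\S$.
\item\label{F2} (\cite[Theorem 1.4(i)]{BF}.) The semigroup $\op K_t$ generated by $\Delta_v-v\cdot\nabla_x$ satisfies, for $0<t\le1$,
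\[
\|\nabla_v\op K_th\|_{L^2}\lesssim t^{-1/2}\|h\|_{L^2},\qquad\|\nabla_x\op K_th\|_{L^2}\lesssim t^{-2}\|h\|_{L^2}.
\]
\end{enumerate}

\section{Cauchy problem: local averaging, well-posedness and smoothing}\label{sec-cauchy}

In this section $s>\frac{d-1}2$, $\rho\ge0$ and $0<T\le1$. Let $Y^\sigma_T$ be the space of functions $h\in C([0,T];H^{\sigma,0})$ for which
\[
\|h\|_{Y^\sigma_T}=\|h(0)\|_{H^{\sigma,0}}+\|(\partial_t+v\cdot\nabla_x-\Delta_v)h\|_{L^2_TH^{\sigma,-1}}
\]
is finite. For each Fourier mode in $x$ we have a heat equation on $\S$ with an imaginary potential. The usual parabolic theory therefore gives unique solvability of the linear problem, together with
\begin{equation}\label{energy}
\|h\|_{L^\infty_TH^{\sigma,0}}+\|h\|_{L^2_TH^{\sigma,1}}\lesssim\|h\|_{Y^\sigma_T}\simeq\|h(0)\|_{H^{\sigma,0}}+\|(\partial_t-\op L)h\|_{L^2_TH^{\sigma,-1}}.
\end{equation}
The equivalence holds because $h\mapsto v\cdot\J[h]$ is bounded on $H^{\sigma,0}$.

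\subsection{The bilinear estimate}
For a function $a$ of $x$ we set $|a|_r=\sup_z\|a\|_{L^2(B(z,r))}$.

\begin{lemma}\label{lem-averaging}
For every $\theta\in(0,\frac12)$ there is $\epsilon>0$ such that, for $0<r\le1$,
\[
\Big(\int_0^T|\J[h](t)|_r^2\dd t\Big)^{1/2}\lesssim T^\epsilon r^\theta\|h\|_{Y^0_T}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-averaging}}]
Let $V_t$ be the diffusion on $\S$ with generator $\Delta_v$, and $X_t=\int_0^tV_\tau\dd\tau$. Then $\op K_th(x,v)=\mathbb E_v\,h(x-X_t,V_t)$. Let $\mu_t$ be the law of $X_t$ when $V_0$ is uniform, and put $\gamma(t)=\sup_z\mu_t(B(z,2r))$.

Since $\mu_t$ is rotation invariant and $d\ge2$, we have $\gamma(t)\lesssim\mathbb E\min(1,r/|X_t|)$. Moreover $|X_t|\ge t/2$ unless $\sup_{\tau\le t}|V_\tau-V_0|>\frac12$. This event has probability $O(t^k)$ for every $k$, by the Burkholder--Davis--Gundy inequality. Hence $\gamma(t)\lesssim_k\min(1,r/t)+t^k$, and for any fixed $\beta\in(0,1)$,
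\begin{equation}\label{gamma}
\int_0^{r^\beta}\gamma(t)\dd t\lesssim r\log(2/r).
\end{equation}

We argue by duality on an interval $I=[t_0,t_1]\subset[0,T]$ of length at most $r^\beta$. Let $a:I\times\R^d\to\R^d$ have norm $1$ in $L^2$, with $a(t)$ supported in a ball $B(z(t),r)$. Set
\[
u(t)=\int_t^{t_1}\op K^*_{\tau-t}\big(v\cdot a(\tau)\big)\dd\tau.
\]
For $\tau<\tau'$, positivity of $\op K_t$ gives
\[
\big|\big\langle\op K_{\tau'-\tau}(v\cdot a(\tau)),v\cdot a(\tau')\big\rangle\big|
\le\iint|a(\tau,x-y)|\,|a(\tau',x)|\dd x\,\mu_{\tau'-\tau}(\mathrm dy)
\le\gamma(\tau'-\tau)\|a(\tau)\|_{L^2}\|a(\tau')\|_{L^2},
\]
because the integral in $x$ vanishes unless $y\in B(z(\tau')-z(\tau),2r)$. The energy identity for $u$, Young's inequality in time and~\eqref{gamma} then yield
\[
\tfrac12\|u(t)\|_{L^2}^2+\int_t^{t_1}\|\nabla_vu\|_{L^2}^2=\int_t^{t_1}\langle v\cdot a,u\rangle\lesssim r\log(2/r).
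\]
With $F=(\partial_t+v\cdot\nabla_x-\Delta_v)h$, we have
\[
\int_I\int_{\R^d}a\cdot\J[h]=\langle h(t_0),u(t_0)\rangle+\int_I\langle F,u\rangle.
\]
Taking the supremum over $a$ and $z(\cdot)$, and using~\eqref{energy}, we get $\int_I|\J[h]|_r^2\lesssim r\log(2/r)\|h\|_{Y^0_T}^2$.

At most $2r^{-\beta}$ such intervals cover $[0,T]$. So $\int_0^T|\J[h]|_r^2\lesssim r^{1-2\beta}\|h\|_{Y^0_T}^2$ for every $\beta>0$. We conclude by interpolating with the trivial bound $\int_0^T|\J[h]|_r^2\lesssim T\|h\|_{Y^0_T}^2$.
\end{proof}

\begin{lemma}\label{lem-bilinear}
There is $\epsilon\in(0,\frac12]$ such that, for $0\le\sigma\le s$,
\[
\|\op Q(h,g)\|_{L^2_TH^{\sigma,-1}}\lesssim T^\epsilon\|h\|_{Y^\sigma_T}\|g\|_{L^\infty_TH^{s,0}},\qquad
\|\J[h]\|_{L^2_TL^\infty}\lesssim T^\epsilon\|h\|_{Y^s_T}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-bilinear}}]
Fix $\frac{d-1}2<\nu<\min(s,\frac d2)$. Let $h_N,g_M$ be inhomogeneous Littlewood--Paley pieces in $x$, with $N,M\in\{1,2,4,\dots\}$, and let $J_N=\J[h_N]$. Note that $\sum_NN^{2\sigma}\|h_N\|_{Y^0_T}^2\lesssim\|h\|_{Y^\sigma_T}^2$.

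Put $w_M(x)=M^d(1+M|x|)^{-d-1}$. A function $b$ with spectrum in $\{|\xi|\le2M\}$ satisfies $|b|^2\lesssim w_M*|b|^2$. Any function $a$ satisfies $\|w_M*|a|^2\|_{L^\infty}\lesssim M^d|a|_{1/M}^2$. Hence
\[
\|J_N\|_{L^\infty}\lesssim N^{d/2}|J_N|_{1/N},\qquad\|J_Ng_M\|_{L^2}\lesssim M^{d/2}|J_N|_{1/M}\|g_M\|_{L^2}.
\]
Lemma~\ref{lem-averaging} with $\theta=\frac d2-\nu$ gives
\begin{equation}\label{dyadic}
\|J_N\|_{L^2_TL^\infty}\lesssim T^\epsilon N^\nu\|h_N\|_{Y^0_T},\qquad
\|J_Ng_M\|_{L^2_TL^2}\lesssim T^\epsilon M^{\nu-s}\|h_N\|_{Y^0_T}\|g\|_{L^\infty_TH^{s,0}}.
\end{equation}
Summing the first bound proves the estimate on $\J[h]$. It remains to bound $\J[h]g=\sum J_Ng_M$ in $L^2_TH^{\sigma,0}$.

The terms with $M\le N/8$ have frequency comparable to $N$. We sum them in $M$ by the second bound in~\eqref{dyadic}, since $\nu<s$, and then in $N$ by orthogonality. The terms with $N/8<M\le8N$ have frequency $O(N)$, and the factor $M^{\nu-s}$ makes them absolutely summable. The terms with $M>8N$ have frequency comparable to $M$, so at each time
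\[
\Big\|\sum_{M>8N}J_Ng_M\Big\|_{H^{\sigma,0}}\lesssim\|g\|_{H^{s,0}}\sum_NN^{\sigma-s}\|J_N\|_{L^\infty}.
\]
The first bound in~\eqref{dyadic} concludes the proof.
\end{proof}

\subsection{Well-posedness: proof of Theorem~\ref{thm-lwp}}
For $g^0\in H^{s,0}$ we solve
\[
g(t)=e^{t\op L}g^0+\int_0^te^{(t-\tau)\op L}\op Q(g,g)\dd\tau
\]
in $Y^s_T$. By~\eqref{energy} and Lemma~\ref{lem-bilinear}, the bilinear term has norm $O(T^\epsilon)$. The Picard iteration thus converges when $T^\epsilon\|g^0\|_{H^{s,0}}$ is small, and its limit is analytic in $g^0$. In particular $T=1$ is allowed for small data.

The semigroup $\op K_t$ propagates at speed at most $1$, and the other terms of~\eqref{eq-g} are local in $x$. So the restriction to $B(z,r)$ of each iterate at time $t$, and hence of $g(t)$, depends only on the restriction of $g^0$ to $B(z,r+t)$. For $g^0\in E_\infty$ we obtain a solution by gluing those issued from the data $\tchi_zg^0$.

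For uniqueness, let $g\in L^\infty(0,T;E_\infty)$ be any solution. Since $s>\frac d4$, the product $\J[g]g$ is locally in $L^\infty_TL^2$. Therefore $h=\chi_zg$ belongs to $Y^0_T$, and it solves the linear equation
\[
(\partial_t-\op L)h=\op Q(h,\tchi_zg)+(v\cdot\nabla\chi_z)g.
\]
For small $T$, Lemma~\ref{lem-bilinear} shows that this equation is uniquely solvable both in $Y^0_T$ and in $Y^s_T$. Hence $\sup_z\|\chi_zg\|_{Y^s_T}<\infty$. If $\widetilde g$ is a second solution and $u=g-\widetilde g$, then
\[
(\partial_t-\op L)(\chi_zu)=\op Q(\chi_zu,\tchi_z\widetilde g)+\op Q(\tchi_zg,\chi_zu)+(v\cdot\nabla\chi_z)u.
\]
It follows that $\sup_z\|\chi_zu\|_{Y^s_T}\lesssim T^\epsilon\sup_z\|\chi_zu\|_{Y^s_T}$. Thus $u=0$ on a short interval, and we iterate. \qed

\begin{remark}\label{rem-same}
If $g^0\in H^{s,0}\cap L^\infty$ is nonnegative and compactly supported, this solution $g$ agrees with the bounded solution $\widetilde g$ from~\ref{F1} while both exist. Indeed the nonlinear source for their difference $u$ is $\op Q(g,u)+\op Q(u,\widetilde g)$, with $\J[g]\in L^2_TL^\infty$ and $\widetilde g\in L^\infty$, so the $L^2$ energy estimate gives $u=0$. By~\ref{F1}, $g$ stays bounded as long as it exists in $H^{s,0}$.
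\end{remark}

We denote the flow of~\eqref{eq-g} by $\mathcal S_t$. If $g$ is small in $E_\infty$ and $t\le1$, the construction gives
\begin{equation}\label{local}
\chi_z\,\mathcal S_tg=\chi_z\,\mathcal S_t(\tchi_zg),\qquad\text{and hence}\qquad\|\mathcal S_tg\|_{E_p}\lesssim\|g\|_{E_p}.
\end{equation}

\subsection{Smoothing from \texorpdfstring{$L^p$}{Lp}}

\begin{lemma}\label{lem-smoothing}
If $\|g^0\|_{E_\infty}$ is small enough, then $\|\mathcal S_1g^0\|_{E_p}\lesssim\|g^0\|_{L^p}$ for $1\le p\le\infty$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-smoothing}}]
By~\eqref{local} and Young's inequality, it suffices to prove $\|g(1)\|_{H^{s,0}}\lesssim\|g^0\|_{L^1}$ when $g^0$ is compactly supported and small in $H^{s,0}$.

Let $\beta(g)=(\delta^2+g^2)^{1/2}-\delta$. Since $g^2\beta''(g)\le\delta$, testing the equation with $\beta'(g)$ gives
\[
\dt\int\beta(g)\le\delta\|\J[g]\|_{L^2}^2+\rho(d-1)\|g\|_{L^1}.
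\]
Letting $\delta\to0$, we get $\|g(t)\|_{L^1}\lesssim\|g^0\|_{L^1}$ on $[0,1]$.

The adjoint of $\op K_t$ is conjugate to $\op K_t$ by $v\mapsto-v$. So~\ref{F2} and interpolation show that $\op K_t$ maps $H^{\sigma,0}$ and $H^{\sigma,-1}$ into $H^{\sigma+1/8,0}$, with norms $O(t^{-1/4})$ and $O(t^{-3/4})$ respectively. By Duhamel's formula, $\|h\|_{L^2(0,1;H^{\sigma+1/8,0})}\lesssim\|h\|_{Y^\sigma_1}$.

Let $0\le\tau<\tau'<1$, and let $\zeta(t)$ be a cutoff equal to $0$ for $t\le\tau$ and to $1$ for $t\ge\tau'$. Then
\[
(\partial_t-\op L)(\zeta g)=\op Q(\zeta g,g)+\zeta'g.
\]
Since $g$ is small, Lemma~\ref{lem-bilinear} lets us absorb the first term on the right. For $0\le\sigma\le s$ we obtain
\begin{equation}\label{gain}
\|g(1)\|_{H^{\sigma,0}}+\|g\|_{L^2(\tau',1;H^{\sigma+1/8,0}\cap H^{\sigma,1})}\lesssim\frac1{\tau'-\tau}\|g\|_{L^2(\tau,1;H^{\sigma,0})}.
\end{equation}
Put $A(\tau)=\|g\|_{L^2(\tau,1;L^2)}$. Finitely many applications of~\eqref{gain} give $\|g(1)\|_{H^{s,0}}\lesssim A(\frac12)$.

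Truncating in frequency and in spherical harmonics, we find $k=k(d)$ such that
\[
\|u\|_{L^2}\le\delta\|u\|_{H^{1/8,0}\cap H^{0,1}}+C\delta^{-k}\|u\|_{L^1}\qquad(0<\delta\le1).
\]
Together with~\eqref{gain} for $\sigma=0$, this gives $A(\tau')\le\frac12A(\tau)+C(\tau'-\tau)^{-k}\|g^0\|_{L^1}$. We iterate along $\tau_j=\frac12\lambda^j$, where $\lambda<1$ and $\lambda^k>\frac12$. As $A$ is bounded, we obtain $A(\frac12)\lesssim\|g^0\|_{L^1}$.
\end{proof}

\begin{remark}\label{rem-bounded}
The lemma also holds if $f^0\ge0$ and $g^0$ is small in $L^\infty$ instead of $E_\infty$. The maximum principle then keeps $g$ small in $L^\infty$ on $[0,1]$. In the proof of~\eqref{gain} one replaces Lemma~\ref{lem-bilinear} by the classical product estimate $\|\J[g]g\|_{H^{\sigma,0}}\lesssim\|g\|_{L^\infty}\|g\|_{H^{\sigma,0}}$. Theorem~\ref{thm-main} therefore applies to such data from time $1$ on.
\end{remark}

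\section{The linearized equation: hypocoercivity and heat-like kernels}\label{sec-linear}

In Fourier variables, $\op L$ acts on $L^2(\S)$ as
\[
\op L_\xi=-\sum_{j\ge0}\lambda_j\Pi_j-i\,v\cdot\xi,\qquad
\lambda_0=0,\quad\lambda_1=(d-1)\Big(1-\frac\rho d\Big),\quad\lambda_j=j(j+d-2)\ \ (j\ge2).
\]

\begin{lemma}\label{lem-hypo}
If $0\le\rho\le d$, there is $c>0$ such that $\|e^{t\op L_\xi}\|\lesssim e^{-ct\min(1,|\xi|^2)}$ for all $t\ge0$ and $\xi\in\R^d$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-hypo}}]
Let $\partial_th=\op L_\xi h$, $h_j=\Pi_jh$ and $B_j=\Pi_{j+1}(v\cdot\xi)\Pi_j$, with $B_{-1}=0$. Then
\[
\partial_th_j=-\lambda_jh_j-iB_{j-1}h_{j-1}-iB_j^*h_{j+1}.
\]
We have $B_01=v\cdot\xi$ and $B_1(v\cdot e)=(v\cdot\xi)(v\cdot e)-\frac1d\xi\cdot e$. As $d\ge2$, both operators are injective on the corresponding harmonics when $\xi\ne0$. Thus $\|B_jh_j\|^2\ge c_0|\xi|^2\|h_j\|^2$ for $j=0,1$ and some $c_0\in(0,1]$.

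Set $\mathcal D=\lambda_1\|h_1\|^2+\sum_{j\ge2}\|h_j\|^2$, $\vartheta=|\xi|/\jb\xi$ and $I_j=\jb\xi^{-2}\operatorname{Re}\langle iB_jh_j,h_{j+1}\rangle$. Then $\dt\|h\|^2\le-2\mathcal D$, and
\[
I_0'\le-c_0\vartheta^2\|h_0\|^2+\vartheta^2\|h_1\|^2+C\vartheta\|h\|\sqrt{\mathcal D},\qquad
I_1'\le-c_0\vartheta^2\|h_1\|^2+C\vartheta\|h\|\sqrt{\mathcal D}.
\]
For small $\varepsilon>0$, the quantity $\|h\|^2+\varepsilon(\frac{c_0}2I_0+I_1)$ is equivalent to $\|h\|^2$. By Young's inequality its derivative is at most $-c\vartheta^2\|h\|^2$.
\end{proof}

In the rest of this section $\rho<d$. Then $0$ is a simple isolated eigenvalue of the self-adjoint operator $\op L_0$, and $\op L_\xi-\op L_0$ is bounded. Analytic perturbation theory~\cite{Kato} gives $r_0>0$ such that, for $|\xi|\le r_0$,
\[
e^{t\op L_\xi}=e^{t\lambda(\xi)}\Pi(\xi)+O(e^{-ct}),\qquad\Pi(0)=\Pi_0,\qquad\lambda(\xi)=-D_\rho|\xi|^2+O(|\xi|^3).
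\]
The eigenvalue $\lambda(\xi)$ and the projection $\Pi(\xi)$ are analytic. The remainder is a contour integral of the resolvent, so its $\xi$-derivatives are also $O(e^{-ct})$. The eigenvector is $1-iv\cdot\xi/\lambda_1+O(|\xi|^2)$, which gives $D_\rho=1/(d\lambda_1)$. We take $r_0$ so small that $\operatorname{Re}\lambda(\xi)\le-\frac12D_\rho|\xi|^2$.

Fix a real, even $\phi\in C_c^\infty(B(0,r_0))$ equal to $1$ near $0$, and let $\op P=\phi(-i\nabla_x)\Pi_0$. The operator
\[
\op Gh=\big((1-\op P)h,\ \nabla_x\op Ph\big),\qquad\text{with adjoint}\qquad\op G^*(h,W)=(1-\op P)h-\nabla_x\cdot\op PW,
\]
measures how far $h$ is from being constant. With $\delta_yh=h(\cdot+y)-h$, we have
\begin{equation}\label{diff}
\|\delta_yh\|_{E_q}\lesssim\jb y\|\op Gh\|_{E_q}.
\end{equation}
We also introduce norms that encode H\"older regularity at the parabolic scale $\sqrt t$:
\[
[h]_q=\sup_{y\in\R^d}\jb y^{-1/2}\|\delta_yh\|_{E_q},\qquad\|h\|_{q,t}=\|h\|_{E_q}+\jb t^{1/4}[h]_q.
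\]

\begin{proposition}\label{prop-linear}
Let $1\le p\le q\le\infty$, $\kappa=\frac d2(\frac1p-\frac1q)$ and $a,b\in\{0,1\}$. For $t\ge0$ and $n\in\mathbb N$,
\begin{align}
\big\|\op G^ae^{t\op L}(\op G^*)^bh\big\|_{q,t}&\lesssim\jb t^{-\kappa-\frac{a+b}2}\|h\|_{E_p},\label{L1}\\
\Big\|\sum_{j=0}^n\op Ge^{j\op L}\op G^*h_j\Big\|_{q,n}&\lesssim\max_{j\le n}\|h_j\|_{q,n},\label{L2}\\
\big\|(e^{t\op L}-e^{tD_\rho\Delta_x}\Pi_0)h\big\|_{E_q}&\lesssim\jb t^{-\kappa-\frac12}\|h\|_{E_p}.\label{L3}
\end{align}
\end{proposition}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop-linear}}]
We use two general bounds for operators with values in the bounded operators of $L^2(\S)$. First, a kernel $k(x)$ satisfies Young's inequality $\|k*h\|_{E_q}\le\|k\|_{L^r}\|h\|_{E_p}$, where $1+\frac1q=\frac1r+\frac1p$. Second, let $\op B$ be a Fourier multiplier whose symbol has all derivatives of order at most $d+1$ bounded by $A$. We have
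\[
(z_j-z_j')\chi_z\op B\chi_{z'}=(z_j-x_j)\chi_z\op B\chi_{z'}+\chi_z[x_j,\op B]\chi_{z'}+\chi_z\op B(x_j-z_j')\chi_{z'}.
\]
Iterating this identity shows that $\chi_z\op B\chi_{z'}$ has norm $O(A\jb{z-z'}^{-d-1})$ on $H^{s,0}$. Hence $\op B$ maps $E_p$ to $E_q$ with norm $O(A)$. In particular $\op G$ and $\op G^*$ are bounded on each $E_p$.

Write $e^{t\op L}=\op M_t+\op R_t$, where $\op M_t$ has symbol $\phi(\xi)e^{t\lambda(\xi)}\Pi(\xi)$. On the support of $1-\phi$ we use Lemma~\ref{lem-hypo} and the formula
\[
\nabla_\xi e^{t\op L_\xi}=\int_0^te^{(t-\tau)\op L_\xi}(-iv)e^{\tau\op L_\xi}\dd\tau.
\]
They show that each derivative of the symbol of $\op R_t$ is $O(e^{-ct})$, uniformly in $\xi$. So $\op R_t$ maps $E_p$ to $E_q$ with norm $O(e^{-ct})$. As it commutes with $\delta_y$, its contribution to the three estimates is acceptable.

The products $(1-\phi\Pi_0)\Pi(\xi)$ and $\Pi(\xi)(1-\phi\Pi_0)$ vanish at $\xi=0$, and $\Pi(\xi)^2=\Pi(\xi)$. The symbol of $\op G^a\op M_t(\op G^*)^b$ is thus $e^{t\lambda(\xi)}$ times a smooth compactly supported function which is $O(|\xi|^{a+b})$. After the rescaling $\xi\mapsto\jb t^{-1/2}\xi$, it is $\jb t^{-(a+b)/2}$ times a bounded family of Schwartz functions. Its kernel $k_t$ therefore obeys
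\begin{equation}\label{kernel}
\|\nabla^ik_t(x)\|\lesssim\jb t^{-\frac{d+a+b+i}2}\big(1+\jb t^{-1/2}|x|\big)^{-d-2},\qquad i=0,1.
\end{equation}
Young's inequality gives~\eqref{L1}. For $\delta_y$ one gains the factor $\min(1,|y|\jb t^{-1/2})\le\jb y^{1/2}\jb t^{-1/4}$.

In the same way, the rescaled symbol $\phi\,(e^{t\lambda(\xi)}\Pi(\xi)-e^{-tD_\rho|\xi|^2}\Pi_0)$ is $O(\jb t^{-1/2})$ in the Schwartz class. The high frequencies of the heat semigroup are treated like $\op R_t$. This proves~\eqref{L3}.

For~\eqref{L2} take $a=b=1$. Both $k_j$ and $\nabla k_j$ have zero integral, so for instance $k_j*h=\int k_j(y)\delta_{-y}h\dd y$. From~\eqref{kernel} we obtain
\[
\|k_j*h\|_{E_q}\lesssim\jb j^{-3/4}[h]_q,\qquad
\|\delta_y(k_j*h)\|_{E_q}\lesssim\min\big(\jb j^{-3/4},|y|\jb j^{-5/4}\big)[h]_q.
\]
Summed over $j\le n$, these coefficients give $O(\jb n^{1/4})$ and $O(\jb y^{1/2})$ respectively, which is~\eqref{L2}.
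\end{proof}

\section{Nonlinear stability up to the phase transition threshold}\label{sec-nonlinear}

\subsection{The time-one map}
For $g$ small in $E_\infty$, define
\[
\mathcal N(g)=\mathcal S_1g-e^{\op L}g,\qquad\mathcal W(g)=\int_0^1\J[\mathcal S_tg-e^{t\op L}g]\dd t,\qquad\mathcal F(g)=\big(\mathcal N(g),\mathcal W(g)\big).
\]
Both flows satisfy $\partial_t\Pi_0g+\nabla_x\cdot\J[g]=0$. Hence $\Pi_0\mathcal N=-\nabla_x\cdot\mathcal W$, and this gives $\mathcal N=\op G^*\mathcal F$. Writing $g_k=g(k)$, we have, as long as $g_0,\dots,g_{n-1}$ are small,
\begin{equation}\label{duhamel}
g_n=e^{n\op L}g_0+\sum_{k<n}e^{(n-1-k)\op L}\,\op G^*\mathcal F(g_k).
\end{equation}

\begin{lemma}\label{lem-F}
Let $\rho<d$. If $g$ is small enough in $E_\infty$, then for $1\le q\le\infty$, $k\ge0$ and $0\le t\le1$,
\[
\|\mathcal F(g)\|_{E_q}\lesssim\|g\|_{E_\infty}\|\op Gg\|_{E_q},\qquad
\|\mathcal F(g)\|_{q,k}\lesssim\|g\|_{\infty,k}\|\op Gg\|_{q,k},\qquad
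\|\mathcal S_tg-g\|_{E_q}\lesssim\|\op Gg\|_{E_q}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-F}}]
Fix $z$. On a small ball of $H^{s,0}$, the map $\Theta(u)=\chi_z\mathcal F(u)$ is analytic, with $\Theta(0)=0$, $\Theta'(0)=0$ and a bounded second derivative, uniformly in $z$. By~\eqref{local}, $\chi_z\mathcal F(g)=\Theta(\tchi_zg)$. Constants are stationary for both the linear and the nonlinear flow, so $\Theta(c\tchi_z)=0$ for every small constant $c$.

Let $c_z(g)$ be the average of $g$ on $B(z,1)\times\S$, and $u_z(g)=\tchi_z(g-c_z(g))$. Both are linear in $g$, and both are bounded by $C\|g\|_{E_\infty}$. We write $g=(1-\op P)g+\op Pg$ and apply the Poincar\'e inequality to $\op Pg$, which does not depend on $v$. This gives
\begin{equation}\label{poincare}
\big\|\,z\mapsto\|u_z(g)\|_{H^{s,0}}\big\|_{L^q}\lesssim\|\op Gg\|_{E_q}.
\end{equation}
Now
\[
\chi_z\mathcal F(g)=\int_0^1\Theta'\big(c_z(g)\tchi_z+\theta u_z(g)\big)\,u_z(g)\dd\theta.
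\]
Since $\|\Theta'(u)\|\lesssim\|u\|_{H^{s,0}}$, the first estimate follows from~\eqref{poincare}. Subtracting the same formula for the translate $g(\cdot+y)$, and using that $\Theta'$ is Lipschitz, we find
\[
\|\delta_y\mathcal F(g)\|_{E_q}\lesssim\|g\|_{E_\infty}\|\delta_y\op Gg\|_{E_q}+\|\delta_yg\|_{E_\infty}\|\op Gg\|_{E_q}.
\]
This proves the second estimate. For the third, apply~\eqref{poincare} to the Lipschitz map $u\mapsto\chi_z(\mathcal S_tu-u)$, which also vanishes at $c\tchi_z$.
\end{proof}

\subsection{Behaviour in large time: proof of Theorem~\ref{thm-main}}
Let $\varepsilon>0$ be a small constant, to be fixed below. Suppose that
\begin{equation}\label{bootstrap}
\|g_k\|_{\infty,k}\le\varepsilon\qquad\text{for all }k<n.
\end{equation}
Let $g_0\in E_p$, $q\ge p$, $\kappa=\frac d2(\frac1p-\frac1q)$, and set
\[
b_q=\max_{k\le n}\jb k^{\kappa+\frac12}\|\op Gg_k\|_{q,k}.
\]
This is finite by~\eqref{local}. The quantity $b_p$ corresponds to $q=p$ and $\kappa=0$. By Lemma~\ref{lem-F}, for $k<n$,
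\begin{equation}\label{Fk}
\|\mathcal F(g_k)\|_{E_p}\lesssim\varepsilon\jb k^{-\frac12}b_p,\qquad\|\mathcal F(g_k)\|_{q,k}\lesssim\varepsilon\jb k^{-\kappa-\frac12}b_q.
\end{equation}

We apply $\op G$ to~\eqref{duhamel} at a time $j\le n$. For $k<j/2$ we have $\jb{j-1-k}\simeq\jb j$, and we use~\eqref{L1} from $E_p$ to $E_q$. For $k\ge j/2$ we have $\jb k\simeq\jb j$, and we use~\eqref{L2}. The result is
\[
\|\op Gg_j\|_{q,j}\lesssim\jb j^{-\kappa-\frac12}\|g_0\|_{E_p}+\varepsilon b_p\jb j^{-\kappa-1}\sum_{k<j/2}\jb k^{-\frac12}+\varepsilon b_q\jb j^{-\kappa-\frac12}.
\]
Thus $b_q\le C\|g_0\|_{E_p}+C\varepsilon(b_p+b_q)$. We fix $\varepsilon$ with $4C\varepsilon\le1$. Taking first $q=p$, and then any $q$, we get
\begin{equation}\label{Gdecay}
\|\op Gg_n\|_{E_q}\le\jb n^{-\kappa-\frac12}b_q\lesssim\jb n^{-\kappa-\frac12}\|g_0\|_{E_p}.
\end{equation}
We return to~\eqref{duhamel}, now with~\eqref{Fk} and with~\eqref{L1} for $a=0$:
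\begin{equation}\label{gdecay}
\|g_n\|_{E_q}\lesssim\Big(\jb n^{-\kappa}+\jb n^{-\kappa-\frac12}\sum_{k<n/2}\jb k^{-\frac12}+\jb n^{-\kappa-\frac12}\sum_{n/2\le k<n}\jb{n-k}^{-\frac12}\Big)\|g_0\|_{E_p}\lesssim\jb n^{-\kappa}\|g_0\|_{E_p}.
\end{equation}

Take $p=q=\infty$. By~\eqref{diff}, \eqref{Gdecay} and~\eqref{gdecay},
\[
\|\delta_yg_n\|_{E_\infty}\lesssim\min\big(1,\jb y\jb n^{-1/2}\big)\|g_0\|_{E_\infty}.
\]
Hence $\|g_n\|_{\infty,n}\le C\|g_0\|_{E_\infty}\le\varepsilon$ if $\eta$ is small enough. By induction, \eqref{bootstrap} holds for every $n$, and the solution is global. The first estimate in~(i) follows from~\eqref{gdecay} and~\eqref{local}. The second follows by starting at time $1$ and using Lemma~\ref{lem-smoothing}, after decreasing $\eta$.

For~(ii), Lemma~\ref{lem-smoothing} and conservation of mass let us start at time $1$, so we may assume that $g_0\in E_1$. Let $\kappa=\frac d2(1-\frac1q)$. Lemma~\ref{lem-F}, \eqref{Gdecay} and~\eqref{gdecay} give
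\[
\|\mathcal F(g_k)\|_{E_1}=O\big(\jb k^{-\frac{d+1}2}\big),\qquad\|\mathcal F(g_k)\|_{E_q}=O\big(\jb k^{-\kappa-\frac{d+1}2}\big).
\]
Splitting at $k=n/2$ again, we see that the sum in~\eqref{duhamel} is $O(n^{-\kappa-1/2})$ in $E_q$. The same bound holds for $g(t)-g_n$ when $n\le t\le n+1$, by Lemma~\ref{lem-F}, and for $e^{n\op L}g_0-e^{nD_\rho\Delta_x}\Pi_0g_0$, by~\eqref{L3}. Finally, the classical asymptotics of the heat equation give
\[
e^{nD_\rho\Delta_x}\Pi_0g_0-m\,\mathcal G_{D_\rho t}=o(t^{-\kappa})\qquad\text{for }t=n+O(1),
\]
in every space $W^{k,q}(\R^d)$, and hence in $E_q$.

For~(iii), periodicity and the zero average are preserved. The function $-\Pi_0g_n$ is the average of $\delta_y\Pi_0g_n$ over $y$ in a cell containing the origin, and $(1-\Pi_0)g_n=(1-\Pi_0)(1-\op P)g_n$. By~\eqref{diff} and~\eqref{Gdecay},
\[
\|g_n\|_{E_\infty}\lesssim L\|\op Gg_n\|_{E_\infty}\lesssim L\jb n^{-1/2}\|g_0\|_{E_\infty}.
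\]
The norm is therefore halved after a time $O(L^2)$. We iterate, and use~(i) at intermediate times. \qed

\subsection{The critical density: proof of Theorem~\ref{thm-critical}}
The space $E_1$ embeds in $H^{s,0}\cap L^1(\R^d;L^2(\S))$. Lemma~\ref{lem-hypo} and Plancherel's formula thus give
\[
\|e^{t\op L}h\|_{E_2}\lesssim\jb t^{-d/4}\|h\|_{E_1}.
\]
By~\eqref{local} and analyticity, $\|\chi_z\mathcal N(g)\|_{H^{s,0}}\lesssim\|\tchi_zg\|_{H^{s,0}}^2$, so $\|\mathcal N(g)\|_{E_1}\lesssim\|g\|_{E_2}^2$. By Lemma~\ref{lem-smoothing} we may start at time $1$ and assume that $g_0$ is small in $E_1$. Then
\[
\|g_n\|_{E_2}\lesssim\jb n^{-d/4}\|g_0\|_{E_1}+\sum_{k<n}\jb{n-k}^{-d/4}\|g_k\|_{E_2}^2.
\]
For $d\ge3$ we have $\sum_{k<n}\jb{n-k}^{-d/4}\jb k^{-d/2}\lesssim\jb n^{-d/4}$. By induction $\|g_n\|_{E_2}\lesssim\jb n^{-d/4}\|g_0\|_{E_1}$, and~\eqref{local} covers the intermediate times. \qed

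\section{Norm inflation below \texorpdfstring{$s=\frac{d-1}2$}{s=(d-1)/2}}\label{sec-inflation}

We prove Theorem~\ref{thm-inflation}. The perturbation is concentrated at a small scale $\ell$ and oscillates in $v$. Its own flux deflects the velocities, which turns these oscillations into oscillations in $x$ before diffusion can damp them.

Since $s<\frac{d-1}2$, we can fix $\alpha$ with $\max(0,s+1-\frac d2)<\alpha<\frac12$. Let $\Lambda\ge1$ be large and fixed, and set
\[
a=\ell^\alpha,\qquad k=\Lambda/a,\qquad\theta_\ell=a\,\ell^{\frac d2-1-s}.
\]
As $\ell\to0$, the quantities $a$, $\ell k^2$ and $\theta_\ell$ tend to $0$. We write $g(t,x,v)=\frac a\ell U(\frac t\ell,\frac x\ell,v)$. In the variables $(\tau,y)=(t/\ell,x/\ell)$, equation~\eqref{eq-g} becomes
\begin{equation}\label{eq-U}
\partial_\tau U+v\cdot\nabla_yU-\ell\Delta_vU=a\,\op Q(U,U)+\ell\rho(d-1)\,v\cdot\J[U].
\end{equation}
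We choose $U(0)=\chi(y)\big(2+v_1+\cos(kv_1)\big)\ge0$. Then $\|g^0\|_{H^{s,0}}\le C_0\theta_\ell$, with $C_0$ independent of $\Lambda$ and $\ell$. By~\ref{F1}, for small $\ell$ the solution exists for $\tau\le1$. It is bounded and supported in a fixed ball, uniformly in $\Lambda$ and $\ell$.

\subsection{An approximate solution}
Let $U_1=\chi(y-\tau v)(2+v_1)$, and let $\varphi$ solve
\[
(\partial_\tau+v\cdot\nabla_y)\varphi=P_{v^\perp}e_1\cdot\J[U_1],\qquad\varphi(0)=0.
\]
These are smooth functions that do not depend on $\Lambda$ or $\ell$. Put
\[
U_2=\chi(y-\tau v)\cos(kv_1-\Lambda\varphi),\qquad W=U_1+U_2.
\]
In what follows, $o(1)$ refers to the limit $\ell\to0$ with $\Lambda$ fixed, uniformly in $\tau\le1$, $y$ and $v$.

The Riemann--Lebesgue lemma gives $\J[U_2]=o(1)$. Also $\ell\Delta_vW=o(1)$, because $\ell k^2\to0$, and
\[
a\nabla_vW=-\Lambda\chi(y-\tau v)\sin(kv_1-\Lambda\varphi)P_{v^\perp}e_1+o(1).
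\]
By the choice of $\varphi$, it follows that $(\partial_\tau+v\cdot\nabla_y)W=a\,\op Q(W,W)+o(1)$. So $W$ solves~\eqref{eq-U} up to $o(1)$. The difference $u=U-W$ vanishes initially and satisfies
\[
\partial_\tau u+v\cdot\nabla_yu-\ell\Delta_vu-a\,\op Q(U,u)=a\,\op Q(u,W)+\ell\rho(d-1)\,v\cdot\J[u]+o(1).
\]
The right-hand side is bounded by $C_\Lambda\|u(\tau)\|_{L^\infty}+o(1)$. The maximum principle and Gr\"onwall's lemma give $u=o(1)$.

\subsection{Growth of the norm}
We have $\J[U_1](0)=\chi e_1/d$, and therefore
\[
\nabla_y\varphi=\frac\tau d(1-v_1^2)\nabla\chi(y)+O(\tau^2).
\]
So we can fix $\tau_0\in(0,1)$, an index $j$, and a nonzero $b\in C_c^\infty(\R^d\times\S)$ with $b\ge0$, such that $\partial_{y_j}\varphi(\tau_0)\neq0$ and $\chi(y-\tau_0v)>0$ on the support of $b$. Let $\Psi=b\,e^{i(kv_1-\Lambda\varphi(\tau_0))}$.

Repeated integration by parts in $y_j$ gives $\|\Psi\|_{H^{-n,0}}\lesssim\Lambda^{-n}$ for every integer $n\ge0$. By interpolation $\|\Psi\|_{H^{-s,0}}\lesssim\Lambda^{-s}$, uniformly in $k$. On the other hand, as $\ell\to0$,
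\[
\langle U(\tau_0),\Psi\rangle\longrightarrow\frac12\int b\,\chi(y-\tau_0v)\dd y\dd v>0.
\]
Hence $\|U(\tau_0)\|_{H^{s,0}}\ge c\Lambda^s$ for small $\ell$. As $U$ is bounded in $L^2$, scaling back gives
\[
\|g(\ell\tau_0)\|_{H^{s,0}}\ge(c\Lambda^s-C)\,\theta_\ell,
\]
with $c$ and $C$ independent of $\Lambda$.

Finally, take the sum of $n$ distant translates of $g^0$, with $\sqrt n\,C_0\theta_\ell\in[\frac\varepsilon4,\frac\varepsilon2]$. By~\ref{F1}, the corresponding solution is the sum of the translates of $g$. These become orthogonal in $H^{s,0}$ as their distances tend to infinity. The new initial condition has norm at most $\varepsilon$, and the norm at time $\ell\tau_0$ is at least $\varepsilon(c\Lambda^s-C)/(8C_0)$. It remains to choose $\Lambda$ large and then $\ell$ small. \qed

\section{Finite time blow-up}\label{sec-blowup}

\subsection{Planar solutions and an almost conserved quantity}
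Let $f\ge0$ be a bounded solution of~\eqref{eq-f} on $[0,T]$ that depends only on $t$, $x_1$ and $v$, and has compact support in $x_1$. Until the end of the proof of Proposition~\ref{prop-planar} we write $x$ for $x_1$ and $w$ for $v_1$. Integrals of $f$ are over $\R\times\S$. Let $m=\int f$ and $\varrho=\Pi_0f$, and define
\[
M(t,x)=\int_{-\infty}^x\varrho(t,x')\dd x'-\frac m2\ \in\Big[-\frac m2,\frac m2\Big],\qquad\psi=w+M.
\]
The function $M$ is Lipschitz, with $\partial_xM=\varrho$ and $\partial_tM=-\J[f]\cdot e_1$. Writing $f_*=f(t,x,v_*)$ and $w_*=v_*\cdot e_1$, this gives
\[
(\partial_t+w\partial_x)M=\int_\S(w-w_*)f_*\dd v_*.
\]
For a smooth function $\Phi(v,M)$, we may use $\Phi(v,M(t,x))$ as a test function. We obtain
\begin{equation}\label{weak}
\dt\int\Phi f=\int_\R\iint_{\S\times\S}\mathcal K\Phi\;ff_*\dd v\dd v_*\dd x+\int f\Delta_v\Phi,\qquad
\mathcal K\Phi=v_*\cdot\nabla_v\Phi+(w-w_*)\partial_M\Phi.
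\end{equation}
The operator $\mathcal K$ obeys the product and chain rules. Put $\omega=1-v\cdot v_*=\frac12|v-v_*|^2$. For any fixed vector~$v_0$,
\begin{equation}\label{K}
\mathcal KM=w-w_*,\qquad\mathcal K\psi=w\,\omega,\qquad\mathcal K(1-v\cdot v_0)=v_0\cdot(v-v_*)-(v\cdot v_0)\,\omega.
\end{equation}

Thus $\psi$ is conserved along trajectories, up to the noise and to the quadratic defect $w\omega$. If $\psi$ stays close to a constant, then the velocity $w=\psi-M$ decreases across the mass, which must collapse. To control the defect we work near the oblique direction
\[
v_0=\big(\cos\tfrac\pi{12},\sin\tfrac\pi{12},0,\dots,0\big),\qquad w_0=\cos\tfrac\pi{12}\in(0.965,0.966).
\]
Observe that $v\cdot v_0\ge\cos\frac{5\pi}{12}>\frac14$ whenever $w\ge\frac12$.

We fix two smooth functions on $\R$. The first, $\alpha$, is nondecreasing, equal to $0$ on $(-\infty,0.7]$ and to $1$ on $[0.8,\infty)$. The second, $\beta$, is nonincreasing, constant on $(-\infty,0.5]$, equal to $0$ on $[0.95,\infty)$, and satisfies $\beta'=-1$ on $[0.6,0.9]$. With $A=8\|\alpha'\|_{L^\infty}+1$, we set
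\[
\Phi(v,M)=\alpha(\psi)(1-v\cdot v_0)+20M\big(1-\alpha(\psi)\big)+A\beta(\psi).
\]

\begin{lemma}\label{lem-lyapunov}
Let $|M|\le\frac1{200}$ and $\psi_*=w_*+M$. Then $0\le\Phi\lesssim|v-v_0|^2+|\psi-w_0|$, and for all $v,v_*\in\S$,
\[
\mathcal K\Phi(v,v_*)+\mathcal K\Phi(v_*,v)\le-\tfrac14\big(\one_{\psi\ge0.6}+\one_{\psi_*\ge0.6}\big)\,\omega.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-lyapunov}}]
Where $\alpha(\psi)<1$ we have $\beta(\psi)\ge0.1\ge20|M|$, so $\Phi\ge0$. The upper bound holds because $1-\alpha$ and $\beta$ vanish near $w_0$.

Write $\alpha=\alpha(\psi)$, $\alpha_*=\alpha(\psi_*)$ and $I=[0.6,0.9]$. By~\eqref{K},
\begin{equation}\label{KPhi}
\mathcal K\Phi=\big[\alpha'(\psi)(1-v\cdot v_0-20M)+A\beta'(\psi)\big]w\,\omega-\alpha\,(v\cdot v_0)\,\omega+\alpha\,v_0\cdot(v-v_*)+20(1-\alpha)(w-w_*).
\end{equation}
We have $w>0$ on the support of $\beta'(\psi)$, and $w\ge\frac12$ when $\psi\ge0.6$. So the first term of~\eqref{KPhi} is at most $(3\|\alpha'\|_{L^\infty}-\frac A2)\one_I(\psi)\,\omega$. The second is at most $-\frac14\one_{\psi\ge0.8}\,\omega$.

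Adding the last two terms of~\eqref{KPhi} to their symmetric counterparts gives
\[
Z=(\alpha-\alpha_*)\big[v_0\cdot(v-v_*)-20(w-w_*)\big].
\]
Since $\psi-\psi_*=w-w_*$ and $\alpha$ is nondecreasing, $(\alpha-\alpha_*)(w-w_*)\ge0$. If $|w-w_*|\ge0.1$, then $20|w-w_*|\ge|v-v_*|$ and so $Z\le0$. If $|w-w_*|<0.1$, then $Z=0$ unless both $\psi$ and $\psi_*$ lie in $I$, and in that case $Z\le\|\alpha'\|_{L^\infty}|v-v_*|^2$. In all cases
\[
Z\le\|\alpha'\|_{L^\infty}\big(\one_I(\psi)+\one_I(\psi_*)\big)\,\omega.
\]
The lemma follows, as $4\|\alpha'\|_{L^\infty}-\frac A2=-\frac12$.
\end{proof}

We can now run a virial argument. Define
\[
\mathcal E_0=\int\big(|\psi-w_0|+|v-v_0|^2\big)f\,\Big|_{t=0},\qquad\mathcal V(t)=\int_\R\Big(\frac{m^2}4-M(t,x)^2\Big)\dd x\ge0.
\]

\begin{proposition}\label{prop-planar}
There is $m_*=m_*(d)\in(0,\frac1{100}]$ with the following property. If $0<m\le m_*$, $T\le m^4$ and $\mathcal E_0\le4m^3$, then $T\le12\,\mathcal V(0)/m^3$.
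\end{proposition}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop-planar}}]
Constants here depend only on $d$. Since $|\Delta_v\Phi|\lesssim1$, the identity~\eqref{weak} and Lemma~\ref{lem-lyapunov} give
\begin{equation}\label{dissipation}
\int_0^T\int_\R\iint_{\S\times\S}\one_{\psi\ge0.6}\;\omega\,ff_*\lesssim\mathcal E_0+mT\lesssim m^3.
\end{equation}
Next, we apply~\eqref{weak} to
\[
H(\psi)=\alpha(\psi)\sqrt{m^4+(\psi-w_0)^2}+2\big(1-\alpha(\psi)\big).
\]
On the range of $\psi$ we have $|\psi-w_0|\le H\le m^2+C|\psi-w_0|$ and $|\Delta_vH(\psi)|\lesssim m^{-2}$. Also, by~\eqref{K},
\[
\mathcal KH=H'(\psi)\,w\,\omega\lesssim\one_{\psi\ge0.6}\,\omega.
\]
Using~\eqref{dissipation} and $T\le m^4$, we get for all $t\le T$
\[
\int|\psi-w_0|f(t)\le m^3+C\mathcal E_0+Cm^3+CT/m\le C_1m^3.
\]

Since $\varrho=\partial_xM$, we have $\int M\varrho\dd x=0$ and $\int M^2\varrho\dd x=m^3/12$. Writing $w=(\psi-w_0)+w_0-M$, we obtain
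\[
\mathcal V'(t)=2\int Mwf=2\int M(\psi-w_0)f-\frac{m^3}6\le C_1m^4-\frac{m^3}6\le-\frac{m^3}{12},
\]
provided that $m\le1/(12C_1)$. The conclusion follows from $\mathcal V(T)\ge0$.
\end{proof}

\subsection{Construction of the data: proof of Theorem~\ref{thm-blowup}}
Set $m_0=m_*/2$. Choose a nonnegative $\varrho_0\in C_c^\infty((0,1))$ of mass $m_0$, and let $M_0(y)=\int_0^y\varrho_0-\frac{m_0}2$. Consider the curve
\[
V(M)=\Big(w_0-M,\ \sqrt{1-(w_0-M)^2},\ 0,\dots,0\Big)\in\S.
\]
It satisfies $|V(M)-v_0|\le5|M|$ for $|M|\le\frac1{200}$. For the measure $\varrho_0(y)\,\delta_{v=V(M_0(y))}$ we have $\psi=w_0$, and so $\mathcal E_0\le\frac{25}{12}m_0^3$. Mollifying in $v$, we get a nonnegative $G\in C_c^\infty((0,1)\times\S)$, with density $\varrho_0$, for which $\mathcal E_0\le3m_0^3$. The mass and the value of $\mathcal E_0$ are unchanged if $G$ is replaced by $\ell^{-1}G(x_1/\ell,v)$.

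Write $x=(x_1,x')$. Let $\zeta\in C_c^\infty(\R^{d-1})$ be nonnegative and equal to $1$ for $|x'|\le8/m_0$. We define
\[
\Gamma(x,v)=G(x_1,v)\,\zeta(x'),\qquad T=4\ell/m_0.
\]
Suppose, for a contradiction, that the solution $f$ issued from $f^0=\rho+\ell^{-1}\Gamma(x/\ell,v)$ is bounded on $[0,T]$. Let $F$ be the maximal bounded solution issued from
\[
F^0=\ell^{-1}G(x_1/\ell,v)+\rho\,\one_{|x_1|\le4T}.
\]
By~\ref{F1}, it is planar and compactly supported in $x_1$.

We claim that $F$ exists on $[0,T]$ when $\ell$ is small. The data $F^0$ and $f^0$ agree for $|x_1|\le3T$ and $|x'|\le2T$. So, for $t\le T$, we have $F=f$ on $\{|x_1|<2T,\ |x'|<T\}$. As $F$ does not depend on $x'$, it is bounded by $\sup f$ for $|x_1|<2T$. For $|x_1|\ge2T$ and $t\le T$, it agrees with the solution issued from $\rho\one_{|x_1|\le4T}$, because $T>\ell$. That solution is bounded by $2\rho$ up to time $T$ if $\ell$ is small. Thus $F$ stays bounded, and the claim is proved.

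We now check the hypotheses of Proposition~\ref{prop-planar} for $F$ as $\ell\to0$. The background has mass $8\rho T=O(\ell)$ and changes the function $M$ by $O(\ell)$. Hence
\[
m=m_0+O(\ell)\le m_*,\qquad\mathcal E_0\le3m_0^3+O(\ell)\le4m^3,\qquad T\le m^4.
\]
At time $0$ and outside $[0,\ell]$, the function $\frac{m^2}4-M^2$ is $O(\ell)$ and is supported in $[-4T,4T]$. Therefore $\mathcal V(0)\le\frac14m^2\ell+O(\ell^2)$. The proposition gives
\[
\frac{4\ell}{m_0}=T\le\frac{3\ell}{m_0}+O(\ell^2),
\]
which is false for small $\ell$.

We conclude that $T^*\le4\ell/m_0$. If $\int_0^{T^*}\|\J[f]\|_{L^\infty}\dd t$ were finite, then by~\ref{F1} the solution would stay bounded and would extend beyond $T^*$. This completes the proof. \qed

\end{document}
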